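\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{{\cal N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{{\cal R}}
\newcommand{\G}{{\cal G}}
\newcommand{\M}{{\cal M}}
\newcommand{\F}{{\cal F}}
\newcommand{\chio}{\chi_{\rm o}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\std}{{\rm std}}

\begin{document}

\begin{center}
{\large\bf Adinkra `Color' Screening And Finite Sets Of Auxiliary Fields\\[2pt]
For 4D, $\N$-Extended Supersymmetry}\\[.15in]
Claude. Autonomous unpublished manuscript\\[.3in]
{\bf ABSTRACT}
\end{center}
\begin{quotation}
\noindent Gates and Stiffler found evidence that the adinkra number $\chio$ must vanish when off-shell 4D, $\N=1$ supermultiplets join into an off-shell $\N=2$ supermultiplet. We show that $\chio$ is the first of a sequence of `colors' $\chi^{(n)}$, which give a necessary and sufficient condition for every $\N$. A free massless spectrum has a local, Lorentz invariant action with finitely many fields and off-shell supersymmetry without central charges if and only if its colors $\chi^{(1)},\dots,\chi^{(\N-1)}$ are integers. In particular, $k$ free $\N=4$ vector multiplets, with their usual action and transformation laws, admit a finite set of auxiliary fields closing all sixteen supersymmetries if and only if $64$ divides $k$. For $k=64$ the completion can be made $SU(4)$ covariant. We prove that these auxiliary fields exist, but do not list them.
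\end{quotation}

\section{Introduction}

The adinkra approach studies an off-shell supermultiplet through its reduction to a time line. For 4D, $\N=1$ supersymmetry this produces an integer $\chio$, the number of cis-adinkras minus the number of trans-adinkras \cite{G1}. Gates and Stiffler \cite{GS} examined the six pairings of chiral, vector and tensor multiplets. They found that just those with total $\chio=0$ close an $\N=2$ algebra off shell without central charges, argued from $SO(8)$ symmetry that this condition is always necessary, and compared it with the confinement of color.

QCD has a second rule of this kind. Gluons can screen some color sources and not others, and triality decides which. The corresponding question here is the auxiliary field problem: given the propagating particles, can finitely many further fields cancel their color and close the algebra?

For $\N\geq3$ the known answers are mostly negative. Siegel and Ro\v cek \cite{SR} counted the fermions of the $\N=4$ vector multiplet, assuming R-symmetry and paired auxiliary spinors, and reached the insoluble equation $16+32n=128m$ (see \cite{CGGG,Faux} for reviews). For $k$ multiplets this count asks only that $k$ be even. Taylor and Rivelles \cite{RT} extended such counting to supergravity. The known ways around the barrier include infinitely many fields \cite{GIKOS} and closure of only some of the supercharges \cite{Berk}. Hul\'\i k and Grassi \cite{HG} have recently given a criterion for the latter with bosonic auxiliary fields. Finite formulations are known for special cases, among them the relaxed hypermultiplet \cite{HST} and linearized 10D supergravity \cite{HNVP}, which reduces to $\N=4$ supergravity with six vector multiplets. We know of no earlier necessary and sufficient condition, and of no finite off-shell action for $\N=4$ vector multiplets alone.

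In this work we settle the question for free massless theories. Define the colors of a collection of states by
\begin{equation}\label{color}
\chi^{(n)}=-\frac{2}{(2n)!}\,\Str\prod_{j=0}^{n-1}\left(J_3^2-j^2\right),
\end{equation}
where $J_3$ generates rotations about the third axis and $\Str$ is the trace weighted by $(-1)^F=(-1)^{2J_3}$. On the components of an off-shell multiplet, $\chi^{(1)}=\chio$ and all colors with $n<\N$ vanish (Theorem \ref{conf}). On the propagating particles they need not vanish, and finitely many fields can screen them exactly when they are integers (Theorem \ref{screen}). When no helicity exceeds one, the extra fields can be taken to be ordinary algebraic auxiliary fields (Theorems \ref{aux} and \ref{n4}).

Necessity comes from following the signature of the kinetic operator across the light cone. Its timelike half is a close relative of the counting in \cite{SR,RT}. Sufficiency adapts two tools from the theory of quadratic forms, maximal lattices \cite{MH} and hyperbolic extension of vector bundles \cite{Kuz}. The second plays the role that relaxation plays in \cite{HST}.

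\section{Mathematical Background: Signatures Of Kinetic Operators}

\subsection{Models And Realizations}

Put $p_\mu=i\partial_\mu$ and $q=p_0^2-\vec p^{\,2}$. Consider finitely many real fields $\varphi=(\Phi,\Psi)$, where the bosons $\Phi$ are tensors and the fermions $\Psi$ are spinors. Let $E$ be the complexified space of their components. A local Lorentz invariant action $\frac12\int\varphi^TK\varphi$ is given by a covariant polynomial matrix $K(p)=K_B\oplus K_F$. It is Hermitian for real $p$, and $K_B$ and $iK_F$ are real differential operators.

Supersymmetry acts by $\delta\Phi=-i\epsilon^I{\rm L}_I\Psi$ and $\delta\Psi=\epsilon^I{\rm R}_I\Phi$. Here ${\rm L}_I,{\rm R}_I$ are real covariant differential operators, and $I=1,\dots,4\N$ labels $\N$ Majorana spinors. We set
\[
Q_I=e^{i\pi/4}\begin{pmatrix}0&{\rm L}_I\\ {\rm R}_I&0\end{pmatrix}
\]
and call $(E,K,Q)$ an \emph{$\N$-model} if
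\begin{equation}\label{model}
KQ_I=Q_I^\dagger K,\qquad K\left(\{Q_I,Q_J\}-2\Gamma^\mu_{IJ}p_\mu\right)=0 .
\end{equation}
The $\Gamma^\mu$ are $\N$ copies of the real symmetric gamma matrices, with $\Gamma^0=1$. The first equation is the invariance of the action. The second says that the algebra closes up to gauge transformations, with no use of field equations and no central charge. A model is \emph{graded} if its fields have integer or half-integer dimensions and no dimensionful constant appears. The value $\N=0$ is allowed.

A model may contain ghosts or multiple poles. To exclude them, let $p(t)=(1+t,0,0,1)$ and $p_*=p(0)$. We call a model a \emph{realization} if there is a covariant polynomial matrix $\G(p)$ of gauge transformations, $K\G=0$, such that:
\begin{itemize}
\item[(a.)] the rank of $\G(p)$ is the same at all real $p\neq0$;
\item[(b.)] $\ker K(p)=\im\G(p)$ at real $p$ with $q\neq0$;
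\item[(c.)] the form $\partial K/\partial p_0$ is positive definite on ${\cal H}=\ker K(p_*)/\im\G(p_*)$.
\end{itemize}
The form in (c.) descends to $\cal H$ because $\dot K\G=-K\dot\G$. It is the usual one-particle norm. The standard free actions satisfy (a.)--(c.), with or without auxiliary fields. We assume no R-symmetry, no scale invariance and no bound on spins or derivatives.

A \emph{spectrum} is a finite CPT-invariant sum of irreducible massless $\N$-extended multiplets. It is determined by its character $h=\operatorname{tr}z^{2J_3}$. A realization of the spectrum is one in which $\cal H$ has this character. We use the variables
\[
x=z+z^{-1},\qquad u=x+2,\qquad w=x^2-4 .
\]
By CPT, $h\in\Z[x]$. Since $h$ is divisible by $(1+z)^\N$ and $(1+z)^2=zu$, it is divisible by $u^r$, where $r=\lceil\N/2\rceil$.

\subsection{Signed Characters}

The \emph{signed character} of a $J_3$-invariant Hermitian form is $\sum_ms_mz^{2m}$, where $s_m$ is the number of positive minus the number of negative eigenvalues on the subspace $J_3=m$. For a model, let $\sigma_+$ and $\sigma_-$ be the signed characters of $K(p(t))$ for small $t>0$ and small $t<0$. We call $\frac12(\sigma_+-\sigma_-)$ the \emph{jump} of the model.

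\begin{lemma}\label{jump}
The jump of a realization is $h$. If the form in (c.) is only nondegenerate, the jump is its signed character.
\end{lemma}
\begin{proof}
Choose a $J_3$-invariant complement to $\im\G(p_*)$. By (a.) it remains a complement along $p(t)$ for small $t$. On it, $K(p(t))$ is a Hermitian matrix $A(t)$ with $\ker A(0)={\cal H}$. Completing the square in each eigenspace of $J_3$ gives a congruence
\begin{equation}\label{schur}
A(t)\simeq A'(t)\oplus\left(t\,\dot A(0)\big|_{\cal H}+O(t^2)\right),\qquad \det A'(0)\neq0 .
\end{equation}
The signature of the first block is constant, and that of the second changes sign with $t$.
\end{proof}

\begin{lemma}\label{time}
Let $V$ be a finite-dimensional representation of the rotation group with covariant operators obeying $\{Q_I,Q_J\}=2\delta_{IJ}$. Its character lies in $u^\N\Z[x]$. So does the signed character of any invariant Hermitian form for which the $Q_I$ are self-adjoint. In particular, $\sigma_+\in u^\N\Z[x]$ for every $\N$-model.
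\end{lemma}
\begin{proof}
Combine the $Q_I$ into $2\N$ fermionic oscillators whose creation operators raise $J_3$ by $\frac12$. The sectors of fixed occupation numbers are mutually orthogonal, and each is an isometric copy of the space of vacua. Either character is therefore $(1+z)^{2\N}\nu(z)$, with $\nu$ an integer Laurent polynomial. A rotation by $\pi$ shows that it is symmetric under $z\to z^{-1}$. For the last claim, boost $p(t)$ to rest along the third axis, take $V=E/\ker K$, and rescale the $Q_I$.
\end{proof}

\begin{lemma}\label{space}
Every model has $\sigma_-(z^{-1})=\sigma_-(-z)$. If $\sigma_-$ is also symmetric under $z\to z^{-1}$, then $\sigma_-\in\Z[w]$.
\end{lemma}
\begin{proof}
Boost $p(t)$ along the third axis to $(0,0,0,p_3)$. The generator $B$ of boosts along the first axis fixes this momentum, so $B^\dagger K+KB=0$. The matrix $\omega=e^{i\pi B}$ reverses $J_3$ and obeys $\omega^\dagger K=K\omega$ and $\omega^2=(-1)^F$. Hence $\omega^\dagger K\omega=K(-1)^F$, which gives $s_{-m}=(-1)^{2m}s_m$. If also $s_{-m}=s_m$, only even powers of $z$ occur, and $\sigma_-$ is an integer polynomial in $z^2+z^{-2}=w+2$.
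\end{proof}

\section{Building $\N$-Extended Models From Familiar Supermultiplets}

In this section we build graded models with prescribed jumps, without regard to their behavior on the light cone.

\subsection{The Building Blocks}

For each of the following standard actions, $K$ is positive in the rest frame modulo gauge transformations. Thus $\sigma_+$ counts the off-shell components, and Lemma \ref{jump} gives $\sigma_-=\sigma_+-2h$.
\[
\begin{array}{l|l|c|c|c|c}
&\text{fields}&\N&h&\sigma_+&\sigma_-\\ \hline
{\rm S}&\text{a scalar and an auxiliary scalar}&0&1&2&0\\
{\rm W}&\text{a Majorana spinor}&0&x&2x&0\\
{\rm X}&\text{a photon and an auxiliary scalar}&0&x^2-2&x^2&-w\\
{\rm CM}&\text{chiral multiplet}&1&u&2u&0\\
{\rm VM}&\text{vector multiplet}&1&x^2+x-2&xu&-w\\
{\rm VM}_2&\text{Chiral $+$ Vector multiplet of \cite{GS}}&2&x^2+2x&u^2&-w
\end{array}
\]

\subsection{Building Models From Sums And Products}

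Direct sums add the pairs $(\sigma_+,\sigma_-)$. Replacing $K$ by $-K$ negates both entries, and replacing it by $qK$ negates only $\sigma_-$.

An $\N_1$-model and an $\N_2$-model also have a product, of the kind used in the off-shell double copy \cite{ABDHN}. Take $E_1\otimes E_2$ with kinetic operator $K_1(p)\otimes K_2(p)$ and supercharges $Q_I\otimes1$ and $(-1)^{F_1}\otimes Q_J$. The two sets of supercharges anticommute, and (\ref{model}) and the reality conditions follow from those of the factors. The product is an $(\N_1+\N_2)$-model, graded if its factors are, and $\sigma_+$ and $\sigma_-$ are multiplicative.

Writing products by juxtaposition, we obtain for every $j\geq0$ the pairs
\begin{equation}\label{prod}
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\N=2r}&\multicolumn{2}{c}{\N=2r-1}\\ \hline
{\rm VM}_2^r\,{\rm X}^j&(x^{2j}u^\N,(-w)^{r+j})&{\rm VM}_2^{r-1}{\rm VM}\,{\rm X}^j&(x^{2j+1}u^\N,(-w)^{r+j})\\
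{\rm VM}_2^r\,{\rm X}^j\,{\rm S}&(2x^{2j}u^\N,0)&{\rm VM}_2^{r-1}{\rm CM}\,{\rm X}^j&(2x^{2j}u^\N,0)\\
{\rm VM}_2^r\,{\rm X}^j\,{\rm W}&(2x^{2j+1}u^\N,0)&{\rm VM}_2^{r-1}{\rm VM}\,{\rm X}^j\,{\rm S}&(2x^{2j+1}u^\N,0)
\end{array}
\end{equation}
Each block has $\sigma_+\equiv\sigma_-$ mod 2, so all the jumps lie in $\Z[x]$.

\subsection{Building An $\N=4$ Model With $SU(4)$ Symmetry}\label{su4}

When a model is $SU(4)$ covariant, we refine its signed characters by the weights of $SU(4)$. The proof of Lemma \ref{jump} is unchanged. Let $e_1,e_2,e_3$ be the characters of $\bf4$, $\bf6$, $\bar{\bf4}$, and put
\[
a=z^2+z^{-2}+e_2,\qquad b=e_1z+e_3z^{-1},\qquad \bar b=e_3z+e_1z^{-1}.
\]
We label the representations so that the on-shell vector multiplet has character $a+\bar b$.

Linearized $\N=4$ conformal supergravity \cite{BdRdW} is a graded $SU(4)$ covariant model with $128+128$ off-shell components. At $q\neq0$ these form a single Fock space of eight oscillators. Along $p(t)$, four oscillators have anticommutator $2+t$ and contribute a factor $a+\bar b$. The other four lie in the conjugate representation and have anticommutator $t$, so they contribute $a+b$ for $t>0$ and $a-b$ for $t<0$. The overall weight is fixed by the tracelessness of $J_3$ and of the $SU(4)$ generators. After multiplying $K$ by $\pm1$ or $\pm q$ we have
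\[
\sigma_\pm=(a+\bar b)(a\pm b).
\]

Now form an $\N=0$ model from the following fields.
\[
\begin{array}{l|c|c}
&\sigma_+&\sigma_-\\ \hline
\text{a singlet two-form gauge field}&z^2+1+z^{-2}&z^2-1+z^{-2}\\
\text{propagating scalars in the }{\bf15}&e_1e_3-1&1-e_1e_3\\
\text{auxiliary scalars in the }{\bf6}&e_2&e_2\\
\text{Weyl spinors with helicities $b$ and reversed action}&-b-\bar b&b-\bar b
\end{array}
\]
The totals are $\sigma_\pm=a\mp b\pm e_1e_3-\bar b$. The product of the two models has the jump
\begin{align}
&\tfrac12(a+\bar b)\left[(a+b)(e_1e_3-\bar b)+(a-b)(e_1e_3+\bar b)\right]\nonumber\\
&\qquad=(a+\bar b)(ae_1e_3-b\bar b)=(a+\bar b)\left(e_1e_2e_3-e_1^2-e_3^2\right).\label{sixtyfour}
\end{align}
We have ${\bf4}\otimes\bar{\bf4}\otimes{\bf6}={\bf64}+{\bf10}+\overline{\bf10}+2\cdot{\bf6}$ and ${\bf4}\otimes{\bf4}={\bf10}+{\bf6}$. The last factor in (\ref{sixtyfour}) is therefore the character of the real irreducible representation $\bf64$.

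\subsection{Summary Of The Constructions}\label{summary}

The jumps of graded $\N$-models form an additive group. By (\ref{prod}) it contains
\begin{itemize}
\item[(i.)] all of $u^\N\Z[x]$, and
\item[(ii.)] for each $n\geq r$, a polynomial $h_n\in\Z[x]$ with $2h_n\equiv w^n$ mod $u^\N$.
\end{itemize}
For $\N=4$ there is also an $SU(4)$ covariant graded model whose jump is the character of a vector multiplet tensored with the $\bf64$.

\section{Adinkra `Color' Confinement And Screening Rules}

\subsection{Confinement}

For $f=\sum_mf_mz^{2m}$ with $f_m=f_{-m}$, define $\chi^{(n)}(f)$ by (\ref{color}) with multiplicities $f_m$. Near $x=-2$ put $z=-e^\tau$. Then $w=4\sinh^2\tau$ and $f=\sum_m(-1)^{2m}f_m\cosh2m\tau$. The classical expansion
\[
\cosh2m\tau={}_2F_1\!\left(m,-m;\tfrac12;-\sinh^2\tau\right)=\sum_{n\geq0}\frac{w^n}{(2n)!}\prod_{j=0}^{n-1}(m^2-j^2)
\]
shows that the colors are Taylor coefficients in the local coordinate $w$:
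\begin{equation}\label{gen}
2f=-\sum_{n\geq0}\chi^{(n)}(f)\,w^n,\qquad u=2-\sqrt{4+w}=-\frac w4+\frac{w^2}{64}-\cdots .
\end{equation}
Thus $f$ is divisible by $u^\N$ exactly when its colors with $n<\N$ vanish.

The 0-brane reduction of an off-shell multiplet is the space $V$ of its components at $p=(1,0,0,0)$, modulo gauge transformations.

\begin{theorem}\label{conf}
For every finite off-shell $\N=1$ multiplet, $\chio=\chi^{(1)}(V)$. If finitely many such multiplets form an off-shell $\N$-extended multiplet without central charges, their total colors $\chi^{(n)}$ vanish for all $n<\N$.
\end{theorem}
\begin{proof}
The second claim is Lemma \ref{time} together with (\ref{gen}). For the first, the chromocharacter definition in \cite{GS} says that $4\chio$ is the trace of $\Omega=Q_1Q_2Q_3Q_4$ over the bosons of $V$. Since $\Omega$ anticommutes with $Q_1$, we have $\chio=\frac18\Str\Omega$. Up to a sign depending only on conventions, $\Omega$ is the parity of the oscillator number. Writing the character of $V$ as $(1+z)^2\nu(z)$, we find $\Str\Omega=\pm4\nu(-1)$ and $\Str J_3^2=\frac12\nu(-1)$. So $\chio=\pm\Str J_3^2$. The chiral multiplet has $\chio=1$ and $\Str J_3^2=-1$, which fixes the sign.
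\end{proof}

For $\N=2$ this proves the rule proposed in \cite{GS}. It also identifies that rule as one of the known spin sum rules of massive supermultiplets \cite{FSG}. We now turn to the particles, where a converse holds.

\subsection{Screening}

\begin{theorem}\label{screen}
A massless $\N$-extended spectrum with character $h$ has a realization if and only if
\begin{equation}\label{crit}
\chi^{(n)}(h)\in\Z\qquad\text{for }n=1,\dots,\N-1 .
\end{equation}
When it exists, the realization can be taken to be graded.
\end{theorem}

\begin{proof}[Proof of necessity]
By Lemma \ref{jump}, $\sigma_-=\sigma_+-2h$. The right side is symmetric under $z\to z^{-1}$, so $\sigma_-\in\Z[w]$ by Lemma \ref{space}. By Lemma \ref{time}, $\sigma_+=O(w^\N)$ near $x=-2$. Then (\ref{gen}) gives
\begin{equation}\label{sigmaminus}
\sigma_-=\sum_{n<\N}\chi^{(n)}(h)\,w^n+O(w^\N),
\end{equation}
and the coefficients on the left are integers.
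\end{proof}

Sufficiency rests on the fact that the ghosts and multiple poles of a graded model can always be removed, unless the jump itself demands them. This is proved in Appendix A.

\begin{proposition}\label{lattice}
If the jump of a graded $\N$-model is the character of a spectrum, then that spectrum has a graded realization. The same holds with $SU(4)$ covariance for $\N=4$.
\end{proposition}

\begin{proof}[Proof of sufficiency]
The colors of $h$ with $n<r$ vanish, because $u^r$ divides $h$. With the $h_n$ of section \ref{summary}, the polynomial
\[
h+\sum_{n=r}^{\N-1}\chi^{(n)}(h)\,h_n
\]
has integer coefficients by (\ref{crit}), and is divisible by $u^\N$ by (\ref{gen}). It is therefore the jump of a graded model, and hence so is $h$. Proposition \ref{lattice} completes the proof.
\end{proof}

\section{Seeing The Auxiliary Fields}

Theorem \ref{screen} specifies the particles but not the fields that describe them. A scalar, for instance, might appear as a two-form. For helicities up to one, such variants can be avoided. Let ${\cal L}_\std$ be the usual Lagrangian of the spectrum, with one Klein--Gordon, Weyl or Maxwell term for each scalar, spinor or photon.

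\begin{theorem}\label{aux}
A spectrum with $|J_3|\leq1$ that obeys (\ref{crit}) has a graded realization with
\begin{equation}\label{Laux}
{\cal L}={\cal L}_\std+\tfrac12\,\xi^TK_0\,\xi ,
\end{equation}
where $\xi$ is a finite set of tensors and spinors and $K_0$ is constant and invertible. The only gauge transformations are $\delta A_\mu=\partial_\mu\alpha$, and the algebra closes off shell up to these. If the starting model in Proposition \ref{lattice} is $SU(4)$ covariant, so is (\ref{Laux}).
\end{theorem}

The proof occupies Appendices B and C. Its main application is the following.

\begin{theorem}\label{n4}
Consider $k$ free $\N=4$ vector multiplets with their usual action and transformation laws. A finite Lorentz covariant set of auxiliary fields closing all sixteen supersymmetries off shell, without central charges, exists if and only if $64$ divides $k$. For $k=64$ the completion can be chosen $SU(4)$ covariant, with the multiplets transforming in the $\bf64$.
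\end{theorem}
\begin{proof}
Here $h=ku^2=k\left(w^2/16-w^3/128+\cdots\right)$, so
\[
\chi^{(1)}=0,\qquad\chi^{(2)}=-k/8,\qquad\chi^{(3)}=k/64 .
\]
Theorem \ref{screen} gives necessity. For sufficiency it is enough to treat $k=64$. The model of section \ref{su4}, Proposition \ref{lattice} and Theorem \ref{aux} give an $SU(4)$ covariant realization of the form (\ref{Laux}). It remains to compare transformation laws.

By the last remark of Appendix C, the local gauge invariant operators, taken modulo the field equations, are those of the usual multiplets. Call their generators $\phi^a,\lambda^a,f^a_{\mu\nu}$, with $a$ in the $\bf64$. The scalars and spinors of (\ref{Laux}) can be chosen to be $\phi^a$ and $\lambda^a$. By Schur's lemma, the self-dual parts of its field strengths obey $F^{a+}=e^{i\beta}f^{a+}$, with a single phase $\beta$. The usual laws read schematically $Q\phi=\lambda$ and $Q\lambda=f^+$. The chiral rotation $Q\to e^{i\beta/2}Q$, $\lambda\to e^{i\beta/2}\lambda$ therefore removes the phase.

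The variations of $\phi$, $\lambda$ and $F$ now agree with the usual ones modulo field equations. The variations of $\phi$, $A_\mu$ and $\lambda$ have dimension at most two, too low to contain a Klein--Gordon, Weyl or Maxwell equation. At $\xi=0$, dimension and covariance leave only a term $\bar\epsilon\gamma_\mu\lambda$ in $\delta A_\mu$, and its coefficients are fixed by $\delta F$. So at $\xi=0$ the laws are exactly the usual ones.
\end{proof}

Any such completion needs high spins. By (\ref{sigmaminus}), $\sigma_-$ has a nonzero $w^3$ term, so some auxiliary boson has a component with $|J_3|\geq3$.

\section{No-Go Theorems For Charged Supermultiplets}

Suppose that a torus acts on $E$, commutes with the Lorentz group and the $Q_I$, and preserves $K$ and $\im\G$. Lemmas \ref{jump}--\ref{space} do not use the reality of the fields, so they apply to each charge sector separately. Hence \emph{condition (\ref{crit}) holds in every charge sector whose helicity character is symmetric.} This has two consequences.

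First, $n$ hypermultiplets of the same nonzero charge contribute $h=nu$ to that sector, so $\chi^{(1)}=n/2$ and $n$ must be even. This strengthens the familiar no-go theorem for a charged hypermultiplet \cite{HSW}, since $SU(2)$ R-symmetry is not assumed. It also shows that $\chio=0$ is not sufficient. The pair of a chiral and a complex linear superfield discussed in \cite{GS} has $\chio=0$. Yet no finite set of further fields makes it an off-shell $\N=2$ theory while preserving the $U(1)$ of its Dirac fermion.

Second, each root space of a compact non-abelian gauge group carries one vector multiplet, with $\chi^{(2)}=-1/8$. The quadratic part of a Yang--Mills action is invariant under constant gauge transformations. So neither $\N=3$ nor $\N=4$ Yang--Mills theory has a finite off-shell action whose quadratic part is a realization, even if the dimension of the group is a multiple of 64. Again no R-symmetry is assumed.

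\section{Conclusion}

The number $\chio$ is the first of $\N-1$ colors. Off-shell multiplets confine all of them, and a finite set of fields can screen exactly their integer values. Table \ref{tab} collects the consequences, computed from (\ref{gen}).

\begin{table}[h]
\centering\small
\begin{tabular}{l|c|c|c}
spectrum&$h$&colors&realization exists\\ \hline
$k$ VM, $\N=3$&$ku^2$&$\chi^{(2)}=-\frac k8$&iff $k\equiv0$ mod 8\\[3pt]
$k$ VM, $\N=4$&$ku^2$&$\chi^{(2)}=-\frac k8,\ \chi^{(3)}=\frac k{64}$&iff $k\equiv0$ mod 64\\[3pt]
SG $+\,k$ VM, $\N=3$&$u^2(x^2-x-1+k)$&$\chi^{(2)}=-\frac{k+5}8$&iff $k\equiv3$ mod 8\\[3pt]
SG $+\,k$ VM, $\N=4$&$u^2(x^2-2+k)$&$\chi^{(2)}=-\frac{k+2}8,\ \chi^{(3)}=\frac{k-6}{64}$&iff $k\equiv6$ mod 64\\[3pt]
SG, $\N=5$&$u^3(x-1)$&$\chi^{(3)}=-\frac3{32}$&no\\[3pt]
SG, $\N=6$&$u^3x$&$\chi^{(3)}=-\frac1{16}$&no\\[3pt]
SG, $\N=8$&$u^4$&$\chi^{(4)}=-\frac1{128}$&no
\end{tabular}
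\caption{Colors of vector multiplets (VM) and linearized supergravity (SG).}\label{tab}
\end{table}

The fourth row gives an independent check. Its smallest solution, $k=6$, is the spectrum for which auxiliary fields were found in \cite{HNVP}.

These results concern free theories. Above helicity one they fix the particles, but not the choice of gauge fields. They also leave open the explicit form and the minimal number of the auxiliary fields of the 64 multiplets, and whether those multiplets admit off-shell interactions of a kind other than Yang--Mills.

\section*{Appendix A: Maximal Lattices And The Proof Of Proposition \ref{lattice}}

Let $\RR=\C[p]$, with a bar denoting conjugation of coefficients. Give $p_\mu$ degree $1$ and $Q_I$ degree $\frac12$. Give the basis vector of $E$ that belongs to a field of dimension $d$ degree $2-d$. The complexified Lorentz group and the grading define an action of $G=SL_2\times SL_2\times\C^*$. Its orbits on $\C^4$ are the set $\{q\neq0\}$, the punctured cone $\Sigma$, and the origin. Put $U=\C^4\setminus\{0\}$.

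Let $(Cv)(p)=\bar v(-p)$ be complex conjugation in position space. \emph{Covariant} will mean compatible with $G$, with $C$, and with $SU(4)$ when present. By complete reducibility, a covariant map from a finite-dimensional space lifts through any covariant surjection.

The module $\RR\otimes E$ has the Hermitian form $\la v,v'\ra=\bar v^TKv'$, under which degrees add and the $Q_I$ are self-adjoint. Moreover
\begin{equation}\label{real}
CQ_I=-iQ_IC,\qquad\la Cv,Cv'\ra=C\la v,(-1)^Fv'\ra,\qquad\la\bar gv,gv'\ra=g\la v,v'\ra .
\end{equation}
Here $g\in SL_2\times SL_2$, and $g\mapsto\bar g$ is the conjugation fixing the real Lorentz group. The central element $\pi=(1,-1)$ reverses $p$ and obeys $\bar\pi=(-1)^F\pi$. By (\ref{real}), the CPT operator $\Theta=\pi C$ is antilinear, acts within the fiber over each real $p$, and obeys
\[
\la\Theta v,\Theta v'\ra=\overline{\la v,v'\ra},\qquad\Theta^2=(-1)^F .
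\]

Since $\{q\ne0\}$ is one orbit, $K$ has constant rank on it. So ${\cal V}=(\RR[q^{-1}]\otimes E)/\ker K$ is a vector bundle on this set, with a nondegenerate form. By (\ref{model}) the supersymmetry algebra holds exactly on $\cal V$.

\medskip\noindent{\bf Step 1: a maximal lattice.}
A \emph{lattice} is a finitely generated, covariant, $Q$-stable $\RR$-submodule $\Lambda\subset\cal V$ with $\Lambda[q^{-1}]=\cal V$. Its dual $\Lambda^\vee=\{v:\la\Lambda,v\ra\subset\RR\}$ is again a lattice. Call $\Lambda$ \emph{integral} if $\Lambda\subset\Lambda^\vee$.

The image $\Lambda_0$ of $\RR\otimes E$ is integral. Every integral lattice containing it lies in the Noetherian module $\Lambda_0^\vee$, so there is a maximal one. Call it $\Lambda$. Since $\Lambda^{\vee\vee}$ is integral, $\Lambda=\Lambda^{\vee\vee}$. A torsion-free module is locally free outside codimension two, and the exceptional set is $G$-invariant. Hence $\Lambda$ is a vector bundle on $U$.

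Let $n$ be minimal with $q^n\Lambda^\vee\subset\Lambda$. If $n\geq2$, then $\Lambda+q^{n-1}\Lambda^\vee$ is integral, because $\la q^{n-1}v,q^{n-1}v'\ra=q^{n-2}\la q^nv,v'\ra$. This contradicts maximality, so
\begin{equation}\label{simple}
q\Lambda^\vee\subset\Lambda .
\end{equation}
Thus $\Lambda^\vee/\Lambda$ restricts to a homogeneous vector bundle $\M$ on $\Sigma$. It carries the form $(v,v')=q\la v,v'\ra$ mod $q$. Let $M$ be its fiber at $p_*$.

\medskip\noindent{\bf Step 2: fields.}
Choose a finite-dimensional covariant subspace $E'\subset\Lambda$ that generates $\Lambda$, and let $K'$ be its Gram matrix. Lift the real operators $e^{-i\pi/4}Q_I$ covariantly to $\RR\otimes E'$. Let the columns of $\G$ be a covariant set of generators for the kernel of $\RR\otimes E'\to\Lambda$. This defines a graded model, whose algebra closes up to $\G$ times a polynomial matrix. For $p\neq0$ the space $E'/\im\G(p)$ is the fiber of $\Lambda$. So (a.) and (b.) hold, and $\sigma_\pm$ are those of the original model.

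Let $A(t)$ be the Gram matrix of a local basis of $\Lambda$ along $p(t)$. The dual basis has Gram matrix $A(t)^{-1}$, which has at most a simple pole by (\ref{simple}). By (\ref{schur}), $\dot A(0)|_{\cal H}$ is then invertible, and its inverse is the residue of $A(t)^{-1}$. Since $q=2t+t^2$, the form on $M$ is twice this residue. It is therefore nondegenerate and has the same signed character as $\cal H$. By Lemma \ref{jump}, this signed character is the jump. It remains to show that $M$ is positive.

\medskip\noindent{\bf Step 3: no invariant isotropic subspace.}
Suppose $I\subset M$ is isotropic and invariant under the $Q_I$, under $\Theta$, under $SU(4)$ if present, and under the stabilizer of $p_*$ in $G$. Transport by $G$ extends $I$ to a covariant $Q$-stable subbundle of $\M$. Its preimage in $\Lambda^\vee$ is a lattice $\Lambda_I\supset\Lambda$, strictly larger if $I\neq0$.

For $v,v'\in\Lambda_I$, the polynomial $q\la v,v'\ra$ vanishes on the real Lorentz orbit of $p_*$. This orbit is Zariski dense in the cone, so the polynomial is divisible by $q$. Hence $\Lambda_I$ is integral, and $I=0$ by maximality.

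\medskip\noindent{\bf Step 4: $M$ is a sum of ordinary multiplets.}
The stabilizer of $p_*$ in $G$ is connected. It is generated by $J_3$, two null rotations, and $\Delta$, the degree minus the boost weight along the third axis. On $M$, the operator $\Delta$ is diagonalizable with real eigenvalues. It commutes with $\Theta$, and we shift it by a constant to make it anti-self-adjoint.

The null rotations raise $\Delta$ by one. So do the $2\N$ supercharges in the kernel of $\Gamma^\mu p_{*\mu}$, while the other $2\N$ commute with $\Delta$. The sum of the positive eigenspaces of $\Delta$ is thus invariant and isotropic, and vanishes by Step 3. By nondegeneracy the negative eigenspaces vanish too. So $\Delta$ acts as zero, and with it the null rotations and the null supercharges.

The remaining supercharges form $\N$ oscillators $c_i,c_i^\dagger$, with $c_i^\dagger$ raising $J_3$. Hence $M={\cal S}\otimes Y$, where $\cal S$ is the positive definite Fock space and $Y$ is the space of vacua. There is an orthogonal decomposition
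\[
Y=\bigoplus_{\mu,\rho}V_\rho\otimes Y_{\mu\rho}.
\]
Here $\mu$ is the mean helicity of a multiplet, and $V_\rho$ runs over the unitary irreducible representations of $SU(4)$. If that group is absent, $V_\rho=\C$.

\medskip\noindent{\bf Step 5: each $Y_{\mu\rho}$ is definite.}
The operator $\Theta$ reverses $J_3$ and exchanges the span of the $c_i$ with that of the $c_i^\dagger$. So $\theta=c_1\cdots c_\N\Theta$ is an antiunitary map of $Y$ that sends $(\mu,\rho)$ to $(-\mu,\bar\rho)$. Its square is a fixed multiple of $(-1)^F$. A subspace ${\cal S}\otimes Y'$ is $\Theta$-stable when $Y'$ is $\theta$-stable.

Suppose $Y_{\mu\rho}$ is indefinite. We find a null vector $y\ne0$ in it for which $Y'=V_\rho\otimes y+\theta(V_\rho\otimes y)$ is isotropic. If $(\mu,\rho)\neq(-\mu,\bar\rho)$, any null vector will do. Otherwise $\theta=\theta_\rho\otimes\theta'$, with antiunitary factors and $\theta'^2=\pm1$. If $\theta'^2=-1$, then $(y,\theta'y)=0$ identically, and again any null vector will do. If $\theta'^2=1$, the form is the complexification of an indefinite real form on the fixed space of $\theta'$, and we take $y$ null in that space. In each case ${\cal S}\otimes Y'$ contradicts Step 3.

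The jump is therefore a sum of characters of distinct irreducible multiplets, with coefficients $\pm\dim Y_{\mu\rho}$. These characters are linearly independent, and by hypothesis the coefficients are nonnegative. So every sign is positive. Thus (c.) holds and $\cal H$ has the required character. \qed

\section*{Appendix B: Relaxing The Lattice}

Write $H^i(\F)$ for the sheaf cohomology on $U$ of a graded vector bundle $\F$. It is the sum of the cohomologies of all twists of the associated bundles on $\mathbb P^3$. We use the following standard facts \cite{OSS}.
\begin{itemize}
\item[(1.)] $H^0(\F)$ is a finitely generated reflexive module that determines $\F$. We denote both by the same letter.
\item[(2.)] $H^1(\F)$ and $H^2(\F)$ are finite-dimensional, and $\dim H^1(\F)=\dim H^2(\F^\vee)$ (Serre duality).
\item[(3.)] $\F$ is free if and only if $H^1(\F)=H^2(\F)=0$ (Horrocks' criterion).
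\end{itemize}
A two-form gauge field, for example, has $H^1(\Lambda)\neq0$. Our aim is to remove this group.

In this appendix all bundles are covariant and carry the supersymmetry algebra, and all maps respect these structures. The dual $\F^\vee$ consists of the conjugate-linear functionals $\ell$, with $(Q_I\ell)(v)=\ell(Q_Iv)$ and $(C\ell)(v)=C\,\ell(C(-1)^Fv)$. A form obeying (\ref{real}) is a map $\kappa:\F\to\F^\vee$ with $\kappa^\vee=\kappa$.

\begin{lemma}\label{relax}
The lattice $\Lambda$ of Appendix A can be replaced by a bundle $\Lambda'$ with $H^1(\Lambda')=0$, without changing $\M$ or its form.
\end{lemma}
\begin{proof}
Let $\cal A$ be the algebra generated by the $p_\mu$ and $Q_I$. It is free of rank $2^{4\N}$ over $\RR$. Put $T=H^1(\Lambda)$ and $P={\cal A}\otimes T$, an unconstrained superfield. Both $P$ and $P^\vee$ are free over $\RR$. The functor ${\cal A}\otimes_\RR-$ is exact and is left adjoint to forgetting the $Q_I$. Together with complete reducibility this gives, naturally in $\F$,
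\begin{equation}\label{ext}
\operatorname{Ext}^1(P,\F)=\{\text{covariant linear maps }T\to H^1(\F)\}.
\end{equation}
The map attached to an extension is its connecting homomorphism, restricted to $T\subset H^0(P)$.

Let $e$ be the extension $0\to\Lambda\to B\to P\to0$ attached to the identity of $T$. Its dual is $0\to P^\vee\to B^\vee\to\Lambda^\vee\to0$. Pull this back along the form $\kappa:\Lambda\to\Lambda^\vee$ to get
\begin{equation}\label{pull}
0\to P^\vee\to D\to\Lambda\to0,
\end{equation}
together with a map $\iota:D\to B^\vee$. Because $P^\vee$ is free, $H^1(D)\cong H^1(\Lambda)$ and $H^1(B^\vee)\cong H^1(\Lambda^\vee)$. By (\ref{ext}), $e$ lifts to an extension
\[
\tilde e:\quad0\to D\to\Lambda'\to P\to0,\qquad\Lambda'/P^\vee\cong B .
\]
Its connecting map is onto $H^1(D)$, and $H^1(P)=0$. So $H^1(\Lambda')=0$.

It remains to put a form on $\Lambda'$. Dualizing $0\to P^\vee\to\Lambda'\to B\to0$ gives an extension
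\[
e':\quad0\to B^\vee\to\Lambda'^\vee\to P\to0 .
\]
Its pushout along $B^\vee\to\Lambda^\vee$ is $0\to\Lambda^\vee\to D^\vee\to P\to0$. This is the dual of (\ref{pull}), so its class is $\kappa^\vee_*e=\kappa_*e$. The pushout of $\iota_*\tilde e$ along the same map is also $\kappa_*e$. Since $H^1(B^\vee)\cong H^1(\Lambda^\vee)$, equation (\ref{ext}) gives $e'=\iota_*\tilde e$.

Hence there is a map $\kappa_1:\Lambda'\to\Lambda'^\vee$ that extends $\iota$ and induces the identity on $P$. It takes the filtration $P^\vee\subset D\subset\Lambda'$ into the dual filtration $P^\vee\subset B^\vee\subset\Lambda'^\vee$. On the successive quotients $P^\vee$, $\Lambda$, $P$ it induces $1$, $\kappa$, $1$. Its adjoint does the same, and so does the Hermitian map $\kappa'=\frac12(\kappa_1+\kappa_1^\vee)$.

For this form, $P^\vee$ is orthogonal to $D$ and is perfectly paired with $\Lambda'/D$, while $D/P^\vee$ is isometric to $\Lambda$. Locally on $U$, therefore, $\Lambda'$ is the orthogonal sum of $\Lambda$ and a bundle with an invertible form. The filtration identifies $\operatorname{coker}\kappa'$ with $\operatorname{coker}\kappa=\M$, compatibly with the forms.
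\end{proof}

\section*{Appendix C: The Standard Fields And The Proof Of Theorem \ref{aux}}

Take the lattice that realizes the spectrum, apply Lemma \ref{relax}, and call the result $\Lambda$. Its elements are fields modulo gauge transformations. The elements of $\Lambda^\vee$ are the local gauge invariant linear operators, and their pairing is the propagator. In Steps 1--4 maps are covariant, but need not commute with the $Q_I$.

\medskip\noindent{\bf Step 1: cohomology.}
By Step 4 of Appendix A, $\M$ is a sum of homogeneous line bundles, one for each helicity state. The cone $\Sigma$ fibers over $\mathbb P^1\times\mathbb P^1$. For helicity $m\geq0$ (in a suitable orientation), the line bundle has cohomology $\bigoplus_nH^i({\cal O}(n+2m,n))$, and helicity $-m$ is its mirror image. Its sections form the Lorentz representations $(m+\frac n2,\frac n2)$ with $n\geq0$, and are generated by the lowest one, $(m,0)$. Its $H^1$ vanishes for $m\leq\frac12$ and is a single Lorentz singlet for $m=1$.

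Let $n_A$ be the number of photons. Then $H^1(\M)$ consists of $2n_A$ singlets, and so is annihilated by the $p_\mu$. We have $H^1(\Lambda)=0$, and hence $H^2(\Lambda^\vee)=0$. The sequence $0\to\Lambda\to\Lambda^\vee\to\M\to0$ gives
\begin{equation}\label{les}
\Lambda^\vee/\Lambda=H^0(\M),\qquad0\to H^1(\Lambda^\vee)\to H^1(\M)\to H^2(\Lambda)\to0 .
\end{equation}
By Serre duality, $\dim H^1(\Lambda^\vee)=n_A$.

\medskip\noindent{\bf Step 2: the physical operators.}
Lift the scalar and spinor generators of $H^0(\M)$ to homogeneous elements $\phi^a,\lambda^a,\bar\lambda^a$ of $\Lambda^\vee$.

For the photons, take a minimal covariant surjection $\RR\otimes E_0\to\Lambda$. Its kernel has $H^1=0$ and $H^2\cong H^1(\Lambda)=0$, so it is a free module $\RR\otimes E_1$. Dualizing gives the exact sequence
\[
0\to\Lambda^\vee\to\RR\otimes E_0^\vee\to\RR\otimes E_1^\vee\to H^1(\Lambda^\vee)\to0 .
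\]
By minimality, the middle map has entries that vanish at $p=0$. Its cokernel is annihilated by the $p_\mu$. So $E_1^\vee\cong H^1(\Lambda^\vee)$ has a real homogeneous basis of singlets $\alpha^a$, and the image of the middle map is generated by the $\partial_\mu\alpha^a$.

Lift these generators to $A^a_\mu\in\RR\otimes E_0^\vee$. Let $Z\subset\RR^4$ be the module of conserved currents $j^\mu$. Then $j\otimes\alpha^a\mapsto j^\mu A^a_\mu$ defines a map $Z\otimes E_1^\vee\to\Lambda^\vee$, whose image is generated by the field strengths $F^a_{\mu\nu}$. Since $H^1(Z)=\C$, it induces an isomorphism on $H^1$. By (\ref{les}), no nonzero complex combination of the $F^a$ vanishes in $\M$.

\medskip\noindent{\bf Step 3: their propagators.}
By (\ref{simple}), all pairings in $\Lambda^\vee$ lie in $q^{-1}\RR$. Lorentz invariance forces those of the scalars, spinors and conserved currents to be
\[
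\frac{g_0^{ab}(q)}q,\qquad\frac{g_{1/2}^{ab}(q)\,p_{\alpha\dot\beta}}q,\qquad-\frac{g_1^{ab}(q)\,\bar j\cdot j'}q,
\]
with polynomial matrices $g_s$. For the currents this is Schur's lemma in the rest frame.

The positivity of $\M$, with Step 2, makes each $g_s(0)$ positive definite. The diagonal entries are homogeneous, so they are constant. This fixes the degrees of the operators, and then all entries are constant. The matrices $g_0$ and $g_1$ are real by (\ref{real}), and we normalize each $g_s$ to the identity.

Operators of different spin are orthogonal by rotation invariance in the rest frame. A mass-like pairing $\la\bar\lambda,\lambda\ra$ would be a function of $q$ of degree $-1$, so it vanishes.

Let $\Lambda_\std$ be the module of fields modulo gauge transformations for ${\cal L}_\std$. We have obtained an isometric embedding $\Lambda_\std^\vee\subset\Lambda^\vee$. The self-dual parts of the $F^a$ have a nondegenerate residue pairing, so they span all $n_A$ copies of $(1,0)$ in $H^0(\M)$. The same holds for $(0,1)$. Thus $\Lambda_\std^\vee$ maps onto $H^0(\M)$, that is,
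\begin{equation}\label{onto}
\Lambda^\vee=\Lambda_\std^\vee+\Lambda .
\end{equation}

\medskip\noindent{\bf Step 4: the auxiliary fields.}
Over $\RR[q^{-1}]$, let $\Pi$ be the orthogonal projection onto the span of $\Lambda_\std^\vee$. For $v\in\Lambda$ we have $\la\Lambda_\std^\vee,\Pi v\ra=\la\Lambda_\std^\vee,v\ra\subset\RR$. So $\Pi\Lambda\subset\Lambda_\std\subset\Lambda_\std^\vee$, and by (\ref{onto}) $\Pi\Lambda^\vee=\Lambda_\std^\vee$. With $\Xi=\Lambda^\vee\cap\ker\Pi$ this gives orthogonal decompositions
\[
\Lambda^\vee=\Lambda_\std^\vee\oplus\Xi,\qquad\Lambda=\Lambda_\std\oplus\Xi^\vee .
\]
Equation (\ref{onto}) now implies $\Xi=\Xi^\vee$. As a summand of $\Lambda$ this module has $H^1=0$, and as a summand of $\Lambda^\vee$ it has $H^2=0$. It is therefore free, with a Gram matrix $K_\Xi(p)$ whose inverse is polynomial.

In a covariant basis write $K_\Xi=K_0(1+\eta)$, with $K_0=K_\Xi(0)$. The matrix $\eta$ preserves degree and vanishes at $p=0$, so it is nilpotent. It is also real and self-adjoint for $K_0$. The polynomial change of basis $(1+\eta)^{-1/2}$ turns $K_\Xi$ into $K_0$.

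Finally, apply Step 2 of Appendix A, taking $E'$ to consist of the standard fields and this basis of $\Xi$. The Lagrangian is (\ref{Laux}), and the only relations among the generators are the Maxwell gauge transformations. The lifted supercharges leave the action invariant and close off shell up to those transformations. \qed

\medskip\noindent{\bf Remark.}
By (\ref{les}), the local gauge invariant operators modulo field equations are $H^0(\M)$. This module, with its supersymmetry, is determined by the fiber $M$ and the action of $\Theta$ on it. In Theorem \ref{n4} the fiber is ${\cal S}\otimes{\bf64}$. By Schur's lemma, $\theta$ is the real structure of the $\bf64$ up to a phase, which a change of basis absorbs. So $H^0(\M)$ is the usual field strength multiplet tensored with the real $\bf64$. Also $H^1(\M)$ is two copies of the $\bf64$, so the $F^a$ form one copy, as used in the proof of that theorem.

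\end{document}
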